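# Pair Size, Fermi-Surface Area and Universality in the BCS-BEC Crossover at Arbitrary Spin-Orbit Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Fermi gas with spherical spin-orbit coupling (SOC) and a finite-range attraction, the pair size $\xi$ has been reported to describe the BCS-BEC crossover universally only below the topological transition of the Fermi surface. We prove, within the same mean-field theory, that universality is recovered once $\xi$ is measured in units of a length $\ell$ set by the area-to-volume ratio of the Fermi sea. The parameter $\eta=\xi/\ell$ controls the crossover uniformly in the SOC strength $\lambda$, the coupling and the interaction range. On the BCS side we obtain the asymptotic condensate fraction for every $\lambda$, and show that the range changes it by at most a factor $3/\sqrt8$. At strong SOC, the condensate fraction and chemical potential become explicit functions of $\eta$ alone across the whole crossover, with errors $O(\lambda^{-6})$ at fixed $\eta$. The same functions hold for local potentials in the dilute limit. We also find the universal curve of the critical temperature in the pairing approximation.

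## 1 Introduction

A Fermi superfluid evolves continuously from overlapping Cooper pairs to a condensate of molecules as the attraction grows [1,2]. Pistolesi and Strinati [3] found that this evolution depends little on the interaction when it is parametrized by $k_F\xi$, where $k_F$ is the Fermi momentum and $\xi$ the pair correlation length. For a contact interaction without SOC, the mean-field curves are known in closed form [4,5].

Spherical SOC changes the topology of the Fermi sea. It also gives the density of states a one-dimensional singularity, so that any attraction binds a pair [6]. A similar dimensional reduction occurs in the planar Rashba gas [7]. For a contact interaction, He and Huang analyzed the ground state and its molecular limit [8], and He *et al.* the critical temperature [9]. The pair size was computed by Yu, Ye and Liu [10]. Kalkan and Iskin recently isolated its quantum-geometric part [11].

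Giambastiani, Barsanti and Chiofalo [12] added a tunable interaction range. Below the topological transition, their numerical data collapse as functions of $k_F\xi$. Above it the collapse fails, and they concluded that the limit of large pairs is no longer a weakly interacting BCS state. They speculated that a further length might restore universality.

Here we identify that length and prove that it does. With $\eta=\xi/\ell$, the results are as follows.

- For every SOC strength, large $\eta$ is the weakly interacting BCS regime and small $\eta$ is the molecular regime, with uniform error bounds (Theorem 1).
- At strong SOC, universality becomes exact throughout the crossover (Theorem 2), also for non-separable interactions (Theorem 3) and for the critical temperature (Theorem 4).
- The collapse in $k_F\xi$ below the transition is only approximate. At the transition, the BCS-side condensate fraction is reduced by exactly $2^{-1/3}$.

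All statements concern the approximations used in [12]: mean-field theory at $T=0$ and the pairing approximation at $T_c$.

Sections 2 and 3 define the model and the two lengths. Section 4 derives the estimates, and Section 5 applies them to the observables.

## 2 Model and mean-field equations

We set $\hbar=k_B=2m=1$. The density is $n=k_F^3/3\pi^2$, and the one-particle Hamiltonian is $k^2+2\kappa\,\boldsymbol\sigma\cdot\mathbf k$ with $\kappa=\lambda k_F$. Opposite spins attract through $V_{\mathbf{kk}'}=Uw(k)w(k')$.

We call $w$ *admissible* if it is even, positive and $C^2$, with $w(0)=1$ and

$$0\le s(p)\equiv-\frac{p\,w'(p)}{w(p)}\le1,\qquad |p\,s'(p)|\le1. \tag{1}$$

Then $w$ is nonincreasing and $|p|w$ is nondecreasing in $|p|$. The class contains the contact interaction $w=1$. It also contains the form factor $w=[1+(p/k_0k_F)^2]^{-1/2}$ of [2,12] for every $k_0>0$.

We join the two helicity bands into one line, writing $p=k$ for the lower band and $p=-k$ for the upper band. A related shift of variables appears in [8]. Let $x=p-\kappa$, and let $\tilde\mu=\mu+\kappa^2$ be the chemical potential measured from the band bottom. Define

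$$\epsilon=x^2-\tilde\mu,\quad E=\sqrt{\epsilon^2+\Delta^2w^2},\quad c=\frac\epsilon E,\quad v^2=\frac{1-c}2,\quad A=\frac{\Delta w}{2E}.$$

Note that $A^2=v^2(1-v^2)$. Integrals run over the real line unless stated otherwise. The gap and number equations at $T=0$ are

$$\frac{8\pi^2}{U}=\int\frac{p^2w^2}{E}\,dp,\qquad \frac23k_F^3=M\equiv\int p^2v^2\,dp. \tag{2}$$

If the first integral diverges, $U$ is renormalized as usual; we use only convergent differences of this equation. A *solution* always means one with $\Delta>0$. The condensate fraction is

$$N_c=P/M,\qquad P=\int p^2A^2\,dp. \tag{3}$$

## 3 Correlation length and Fermi-sea length

The anomalous average $\langle c_{-\mathbf k\sigma'}c_{\mathbf k\sigma}\rangle$ is, up to a constant unitary matrix,

$$\hat A(\mathbf k)=A(k)\,\Pi_-+A(-k)\,\Pi_+,\qquad \Pi_\pm=\tfrac12(1\pm\boldsymbol\sigma\cdot\hat{\mathbf k}).$$

The squared correlation length is $\int\mathrm{tr}|\nabla\hat A|^2/\int\mathrm{tr}|\hat A|^2$ [3,10,11]. Since $|\nabla\hat{\mathbf k}|^2=2/k^2$,

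$$\xi^2=\frac\Gamma P,\qquad \Gamma=\int p^2A'^2\,dp+\frac12\int[A(p)-A(-p)]^2\,dp. \tag{4}$$

The last term is the geometric contribution of [11]. It lies between $0$ and $\int A^2$.

The amplitude printed in Eq. (25) of [12] has one normalization factor common to both helicities. It differs from the anomalous average where both are occupied. Our results refer to the standard definition (4).

The free gas at the same density has $\tilde\mu_{NI}=q^2$, where

$$q^3+3\kappa^2q=k_F^3. \tag{5}$$

Its Fermi surfaces lie at $p=k_{1,2}=\kappa\pm q$. The topological transition is the point $k_2=0$, that is, $\lambda_T=4^{-1/3}$. The total Fermi-surface area is $8\pi(\kappa^2+q^2)$ and the occupied volume is $8\pi k_F^3/3$. We define

$$\ell=\frac{\text{area}}{3\times\text{volume}}=\frac{\kappa^2+q^2}{k_F^3},\qquad \eta=\frac\xi\ell=\frac{k_F\xi}{S(\lambda)},\qquad S=k_F\ell. \tag{6}$$

With $\bar q=q/k_F$, Eq. (5) gives $S=(1+2\bar q^3)/3\bar q$. Thus $S$ decreases from $S(0)=1$ to its minimum $2^{-1/3}$, reached exactly at $\lambda_T$. It then increases, with $S\ge\lambda^2$ and $S/\lambda^2\to1$.

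## 4 One-dimensional reduction: control of SOC and finite-range effects

Unless stated otherwise, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute. They do not depend on $\lambda$, $U$, $n$ or the admissible $w$.

Given a solution, let $r>0$ be the unique root of

$$r^4=\tilde\mu^2+\Delta^2w\big(\sqrt{\kappa^2+r^2}\big)^2.$$

We measure all momenta in units of $r$ and put

$$\Lambda=\sqrt{\kappa^2+1},\qquad d=\Delta w(\Lambda),\qquad h(p)=w(p)/w(\Lambda).$$

Then there are $a,b\in(0,1)$ with

$$a^2+b^2=1,\qquad\tilde\mu=a^2-b^2,\qquad d=2ab.$$

By (1), $h$ lies between $1$ and $\Lambda/|p|$. Hence

$$p^2\max(1,h^2)\le\max(p^2,\Lambda^2)\le\Lambda^2(1+x^2). \tag{7}$$

Differentiating $A$ gives

$$pA'=-pB-sc^2A,\qquad B=2x\epsilon A/E^2. \tag{8}$$

Let $F$ stand for any of $v^2$, $A^2$, $B^2$. A subscript $0$ means that $h$ is replaced by $1$ at fixed $\tilde\mu$ and $d$. Each $F_0$ is even in $x$. These functions belong to one-dimensional BCS theory, whose gap and number equations are known to be elliptic [13].

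Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $a$, and define

$$D=\mathbf E-b^2\mathbf K=a^2\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{\sqrt{1-a^2\sin^2\theta}},\qquad H(a)=\frac{3D\sqrt{a^2+4b^4}}{\sqrt8\,b}. \tag{9}$$

**Lemma 1.** *We have $\int dx/E_0=2\mathbf K$ and*

$$\int v_0^2=2D\asymp a^2,\qquad\int A_0^2=\frac\pi2a^2b,\qquad\gamma\equiv\int B_0^2=\frac{\pi a^2(a^2+4b^4)}{16\,b}\asymp\frac{a^2}b. \tag{10}$$

*Moreover $\int(1+x^2)F_0\lesssim\int F_0$. With $z=a^2/b^2$, we have $d\ln H/d\ln z\ge1/4$, and $\ln a,\ln b,\ln D$ are Lipschitz functions of $\ln z$.*

*Proof.* For $x=\tan(\theta/2)$ we have $E_0^2=(1+x^2)^2(1-a^2\sin^2\theta)$. This gives $\int dx/E_0=2\mathbf K$ and $\int E_0(1+x^2)^{-2}dx=2\mathbf E$. The first formula in (10) follows by integrating

$$\frac d{dx}\Big[x-\frac{xE_0}{1+x^2}\Big]=2v_0^2-\frac{2E_0}{(1+x^2)^2}+\frac{2b^2}{E_0}.$$

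By residues,

$$J(t)\equiv\int\frac{x^2\,dx}{\epsilon^2+t}=\pi\big[2(\sqrt{\tilde\mu^2+t}-\tilde\mu)\big]^{-1/2}.$$

At $t=d^2$ we get $J=\pi/2b$, $J'=-\pi/16b^3$ and $J''=\pi(3+4b^2)/128b^5$. The substitution $x\to1/x$ gives $\int A_0^2=d^2J/4$. Also $\gamma=-d^2J'-d^4J''/2$. This proves (10).

For $|x|\ge2$ we have $F_0\lesssim d^2/x^4$, and $d^2\lesssim\int F_0$ by (10). The moment bound follows.

By (9), $D/a^2$ lies in $[\pi/4,1]$, and its logarithmic derivative with respect to $\ln z$ lies in $[0,1/2]$. The Lipschitz claims follow. Finally,

$$H^2=\frac98\Big(\frac D{a^2}\Big)^2\,\frac{z^2(z^2+z+4)}{(1+z)^3}.$$

The logarithmic derivative of the last fraction is

$$\frac12+\frac{z^3+6z^2-7z+12}{2(1+z)(z^2+z+4)}>\frac12.\qquad\square$$

**Lemma 2.** *Every solution satisfies*

$$\int p^2F\asymp\Lambda^2\!\int F_0,\qquad\int p^2F=\big(\Lambda^2+O(1)\big)\!\int F_0, \tag{11}$$

$$\int A^2\lesssim a^2b+a/\Lambda, \tag{12}$$

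$$\Gamma\gtrsim\Lambda^2\gamma,\qquad\Gamma=\Lambda^2\gamma+O(\gamma+a/\Lambda). \tag{13}$$

*Proof. Upper bounds.* The derivatives of $\ln v^2$, $\ln A^2$ and $\ln B^2$ with respect to $\ln h$ are

$$c(1+c),\qquad 2c^2,\qquad 6c^2-4.$$

They lie in $[-4,2]$. The second derivatives are also bounded, because $\partial c/\partial\ln h=-c(1-c^2)$.

If $h\ge1$, it follows that $F\le h^2F_0$. If $h<1$ and $|x|\le2$, then $h\ge5^{-1/2}$, so $F\lesssim F_0$. If $h<1$ and $|x|>2$, then $c\ge3/\sqrt{10}$, all three derivatives are positive, and $F\le F_0$. With (7),

$$p^2F\lesssim\max(p^2,\Lambda^2)\,F_0\le\Lambda^2(1+x^2)F_0. \tag{14}$$

Lemma 1 now gives the upper bound in (11).

*Lower bounds.* For $1/2\le x\le2$ we have $p\asymp\Lambda$ and $F\asymp F_0$. On the subinterval $[1+b/2,1+b]$ we have $\epsilon\asymp E_0\asymp b$, so $A_0\asymp a$ and $B_0\asymp a/b$. Integration over this subinterval gives the lower bounds for $A^2$ and $B^2$. It also gives $\Gamma\gtrsim\Lambda^2\gamma$, since the two terms in (8) have the same sign there.

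For $v^2$, use $M\ge P$ when $b\ge1/2$. When $b<1/2$, use $v^2\ge1/2$ on $1/2\le x\le1/\sqrt2$.

*Expansion.* For $\kappa\le4$, the second part of (11) follows from the first. For $\kappa>4$ and $|x|\le\kappa/2$, condition (1) gives

$$\ln h=-s(\kappa)\,\frac x\kappa+O\Big(\frac{1+x^2}{\kappa^2}\Big).$$

Therefore

$$p^2F=\Lambda^2F_0\Big[1+\frac x\kappa\,e(x)+O\Big(\frac{1+x^2}{\kappa^2}\Big)\Big],$$

where $e$ is bounded and even. The linear term integrates to zero. For $|x|>\kappa/2$, Eq. (14) gives $p^2F+\Lambda^2F_0\lesssim x^2F_0$. The total error is $O(\int(1+x^2)F_0)$, which proves (11).

*Proof of (12).* Where $|p|\ge\Lambda/2$ we have $A\le2A_0$, and this region contributes $O(a^2b)$.

Now let $|p|<\Lambda/2$. If $\kappa>4$ or $a\le1/2$, then $\epsilon\gtrsim\Lambda^2$. Hence $A\lesssim\min\{1,d/(\Lambda|p|)\}$, and the contribution is $O(d/\Lambda)$. In the remaining case $a\asymp\Lambda\asymp1$, and $A\le1/2$ suffices.

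*Proof of (13).* By (4) and (8),

$$\Gamma=\int p^2B^2+2\int p\,s\,c^2AB+O\Big(\int A^2\Big).$$

For $\kappa>4$ and $|x|\le\kappa/2$, the middle integrand is

$$\kappa s(\kappa)\,c_0^2A_0B_0+O\big((1+|x|)A_0|B_0|\big).$$

The first part is odd, and the second integrates to $O(\gamma)$. For $|x|>\kappa/2$, or everywhere if $\kappa\le4$, we bound the integrand by $p^2B^2+A^2\lesssim(1+x^2)B_0^2+A^2$. Equations (11) and (12) complete the proof. $\square$

We record the consequences. From (10)–(13),

$$k_F^3\asymp\Lambda^2a^2,\qquad N_c\asymp b,\qquad \frac1{b^2}\lesssim\xi^2\lesssim\frac1{b^2}\Big(1+\frac1{a\Lambda^3}\Big). \tag{15}$$

By (5), $k_F^3/\Lambda^2$ lies between $\min(q,q^3)$ and $3\max(q,q^3)$. Hence $a^2\lesssim q\lesssim a^{2/3}$. Since $q\le1/\ell\le3q$, we obtain

$$a^2/b\lesssim\eta\lesssim a^{1/6}/b. \tag{16}$$

Every $\eta\in(0,\infty)$ occurs at fixed $\lambda$ and $w$. Indeed, each $\Delta>0$ determines $\tilde\mu$ continuously through (2), and then determines the coupling. As $\Delta/k_F^2\to0$ we have $N_c\to0$, so $b\to0$. As $\Delta/k_F^2\to\infty$ we have $k_F/r\to0$, so $a\to0$.

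## 5 Universality

### 5.1 Arbitrary SOC strength

Let $-\tilde\mu_{BEC}$ be half the two-body binding energy, measured from the continuum threshold. Define the range factor

$$R=\frac{\Big[\sum_ik_i^2\,w(k_i)\ \sum_jk_j^2/w(k_j)\Big]^{1/2}}{k_1^2+k_2^2},\qquad i,j\in\{1,2\}.$$

**Theorem 1.** *The following hold uniformly in $\lambda\ge0$, the coupling and the admissible form factor.*

*(a) For all $\eta$, $N_c\asymp1/(1+\eta)$.*

*(b) As $\eta\to\infty$,*

$$N_c\,\eta=\frac{3\pi}{8\sqrt2}\,R+O(\eta^{-1/3}),\qquad\frac{\tilde\mu}{\tilde\mu_{NI}}=1+O(\eta^{-1}). \tag{17}$$

*Moreover $1\le R\le3/\sqrt8$, and both constants are optimal.*

*(c) As $\eta\to0$, a two-body bound state exists, and both $N_c$ and $\tilde\mu/\tilde\mu_{BEC}$ equal $1-O(\eta^{1/2})$.*

*Proof.* (a) Equation (16) gives $1+\eta\asymp1/b$, and $N_c\asymp b$ by (15).

(b) Here $b\asymp d\asymp1/\eta$. Since $|v^2-\mathbf 1_{\epsilon<0}|\le2A^2$, the free density at chemical potential $\tilde\mu$ differs from $n$ by a fraction at most $2N_c$. That density is proportional to $\sqrt{\tilde\mu}\,(\tilde\mu+3\kappa^2)$, so

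$$\big|\sqrt{\tilde\mu}/q-1\big|\le2N_c.$$

This proves the second formula in (17). It also shows that the zeros $p_i=\kappa\pm\sqrt{\tilde\mu}$ of $\epsilon$ lie within $O(d)$ of $k_i$.

Write $h_i=h(k_i)$ and $L=d^{1/3}$. We claim that

$$P=\frac{\pi d}8\Big[\sum_ik_i^2h_i+O(\Lambda^2L)\Big],\qquad\int p^2B^2=\frac\pi{16d}\Big[\sum_i\frac{k_i^2}{h_i}+O(\Lambda^2L)\Big]. \tag{18}$$

Let $t$ be the displacement of $p$ from the nearest $p_i$. By (14),

$$p^2A^2\lesssim\Lambda^2d^2/t^2,\qquad p^2B^2\lesssim\Lambda^2d^2/t^4.$$

The region $|t|>L^2$ is therefore within the stated errors. For the intervals $|t|\le L^2$ there are two cases.

If $|k_i|\ge L$, then $p/k_i$, $h/h_i$, $|x|$ and $|\epsilon/2t|$ are all $1+O(L)$. Up to a factor $1+O(L)$, the two integrands are

$$\frac{k_i^2d^2h_i^2}{4(4t^2+d^2h_i^2)},\qquad\frac{4k_i^2d^2h_i^2\,t^2}{(4t^2+d^2h_i^2)^3}.$$

Their tails obey the preceding bounds, because $k_i^2h_i^2\lesssim\Lambda^2$. Their integrals over all $t$ are the terms in (18).

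If $|k_i|<L$, then $|p|\le2L$ and $h\ge1$ on the interval. Hence

$$p^2A^2\lesssim\min(L^2,\Lambda^2d^2/t^2),\qquad p^2B^2\lesssim L^2/(t^2+d^2).$$

The integrals are $O(L\Lambda d)$ and $O(L^2/d)$, which are within the errors. So are the corresponding terms in (18), since $k_i^2h_i\le L\Lambda$ and $k_i^2/h_i\le L^2$. This proves (18), including at the topological transition.

By (4), (8) and (12), $\sqrt\Gamma$ differs from $(\int p^2B^2)^{1/2}\asymp\Lambda/\sqrt d$ by $O(1)$. The first formula in (17) now follows from

$$N_c\,\eta=\frac{3\sqrt{P\Gamma}}{k_1^2+k_2^2}.$$

To bound $R$, put $y=k_1|k_2|/(k_1^2+k_2^2)$ and $\rho=w(k_2)/w(k_1)$. By (1), $1\le\rho\le k_1/|k_2|$. Thus

$$1\le R^2=1+y^2(\rho+\rho^{-1}-2)\le1+y-2y^2\le\tfrac98.$$

The contact interaction gives $R=1$. The limit $k_0\to0$ at $y=1/4$ gives $R^2\to9/8$.

(c) By (16), $a\lesssim\eta^{1/2}$. For small $\eta$ we therefore have $\epsilon\ge x^2+1/2$ and $v^2\le2A^2$. Equation (14) gives $p^2A^2\lesssim\Lambda^2a^2\asymp M$. Hence

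$$1-N_c=\frac1M\int p^2v^4\lesssim\int A^2\lesssim a.$$

The two-body equation is the gap equation with $E$ replaced by $x^2+\beta$, where $\beta=-\tilde\mu_{BEC}$. Since $1/\epsilon-1/E=2v^2/\epsilon$, it is equivalent to

$$(\beta-|\tilde\mu|)\int\frac{p^2h^2}{\epsilon\,(x^2+\beta)}=\int\frac{2p^2h^2v^2}{\epsilon}.$$

As $\beta$ grows from $|\tilde\mu|$, the left side increases from $0$ to $\int p^2h^2/\epsilon$. Because $2v^2<1$, there is a unique root.

By (7) and (12), the right side is $O(\Lambda^2a)$. The integral on the left is $\gtrsim\Lambda^2/\beta$, from the interval $1\le x\le2$. Thus $0\le1-|\tilde\mu|/\beta\lesssim a$. $\square$

Part (b) shows that, at any fixed $\lambda$, the limit of large pairs is a weakly interacting BCS state. It also quantifies the collapse observed in [12]:

$$\lim_{\xi\to\infty}N_c\,k_F\xi=\frac{3\pi}{8\sqrt2}\,S(\lambda)\,R. \tag{19}$$

For $\lambda\le\lambda_T$, the factor $SR$ stays between $0.79$ and $1.07$, which accounts for an approximate collapse. At $\lambda_T$ it equals $2^{-1/3}$ for every range. At strong SOC it grows like $\lambda^2$. Using $\eta$ removes $S$ and leaves a spread of at most $6.1\%$ over all $\lambda$ and all ranges.

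### 5.2 Strong SOC

By Lemma 1, $H$ is an increasing bijection from $(0,1)$ to $(0,\infty)$. We can therefore define two parameter-free functions by

$$\eta=H(a),\qquad\mathcal N(\eta)=\frac{\pi a^2b}{4D},\qquad\mathcal M(\eta)=\frac{a^2-b^2}{D^2}. \tag{20}$$

Using $D\to1$ as $a\to1$, and $D=\frac\pi4a^2(1+a^2/8+\dots)$ as $a\to0$, we find

$$\mathcal N\sim\frac{3\pi}{8\sqrt2\,\eta}\quad(\eta\to\infty),\qquad1-\mathcal N\sim\frac{5\sqrt2}{6\pi}\,\eta\quad(\eta\to0). \tag{21}$$

**Theorem 2.** *There is an absolute $\lambda_0$ such that the following holds for $\lambda\ge\lambda_0$, every coupling and every admissible $w$. If $k_F\xi\ge1$, then with $\varepsilon=\lambda^{-6}(1+\eta^{-2})$,*

$$N_c=\mathcal N(\eta)\,[1+O(\varepsilon)],\qquad\frac{\tilde\mu}{\tilde\mu_{NI}}=\mathcal M(\eta)+O(\varepsilon)\,(1+|\mathcal M(\eta)|). \tag{22}$$

*Without any restriction on $\xi$, $|N_c-\mathcal N(\eta)|\lesssim1/\lambda$.*

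*Proof.* Suppose $k_F\xi\ge1$. Then $a\Lambda\gtrsim1$. This is clear for $a\ge1/2$. For $a<1/2$ it follows from (15), which gives

$$(k_F\xi)^2\lesssim(a\Lambda)^{4/3}+(a\Lambda)^{1/3}.$$

Consequently $k_F\gtrsim1$ and $\kappa=\lambda k_F\gtrsim\lambda$. Thus $\Lambda\asymp\kappa$ is large, and $k_F^3\asymp\Lambda^2a^2$ becomes $\Lambda\asymp\lambda^3a^2$.

We also have $a/\Lambda\lesssim\gamma$ and $q\lesssim1$. Lemma 2 and Eq. (5) then give, each with relative error $O(\Lambda^{-2})$,

$$k_F^3=3\Lambda^2D,\qquad q=D,\qquad N_c=\frac{\pi a^2b}{4D},\qquad\xi^2=\frac{a^2+4b^4}{8b^2},\qquad\eta=H(a).$$

In particular $a^2\asymp\min(1,\eta)$, so $\varepsilon\asymp\Lambda^{-2}\lesssim\lambda^{-2}$.

By Lemma 1, replacing $a$ with $H^{-1}(\eta)$ changes $a$, $b$ and $D$ by relative amounts $O(\varepsilon)$. Since $D^{-2}\lesssim1+|\mathcal M|$, this proves (22). It also proves the last claim for $k_F\xi\ge1$.

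If $k_F\xi<1$, then $\eta<\lambda^{-2}$. By Theorem 1(c) and (21), both $N_c$ and $\mathcal N(\eta)$ equal $1-O(1/\lambda)$. $\square$

At strong SOC the crossover therefore takes place at $k_F\xi\asymp\lambda^2$. The function $\mathcal M$ vanishes at $a=b$, where Legendre's relation gives $D=\pi/4\mathbf K(1/\sqrt2)$. At this point $\eta\approx0.778$ and $\mathcal N\approx0.656$.

This explains the departure of $\tilde\mu$ from $\tilde\mu_{NI}$ reported in [12]. There, $\lambda$ was increased at $k_F\xi\approx11$. Along that path $\eta$ falls like $11/\lambda^2$, so the gas moves out of the BCS regime.

The restriction to strong SOC is necessary for an exact collapse.

**Corollary.** *Fix an admissible $w$ and the density. There is no continuous $\Phi$ and positive $f$ such that $N_c=\Phi(k_F\xi/f(\lambda))$ for all couplings and all $\lambda\ge0$.*

*Proof.* Equation (19) forces $f\propto SR$, and we may normalize $f=SR$. Since $R\to1$ as $\lambda\to\infty$, Theorem 2 forces $\Phi=\mathcal N$.

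At $\lambda=0$, the three-dimensional Gagliardo–Nirenberg inequality gives $\int p^2A^4\lesssim P^{1/2}\Gamma^{3/2}=P^2\xi^3$. For small $\eta$ we have $v^4\le4A^4$, so $1-N_c\lesssim\eta^3$. This contradicts (21). $\square$

### 5.3 Local potentials

The curves (20) do not depend on separability. Consider a local, spin-independent attraction with Fourier transform $-UV(\mathbf k)$. Assume that $V$ is positive, radial, bounded and square integrable, and that its first and second derivatives are bounded by a constant times $V$. The Yukawa and exponential potentials are examples.

Omitting Hartree and Fock terms as before, the gap equation is

$$\hat\Delta(\mathbf k)=U\int\frac{d^3k'}{(2\pi)^3}\,V(\mathbf k-\mathbf k')\,\hat A(\mathbf k').$$

**Theorem 3.** *Fix $V$ and $\kappa>0$. For sufficiently small $U$ and $n$, every solution $\hat\Delta=\Delta(k)\Pi_-+\Delta(-k)\Pi_+$ with $\Delta(p)$ positive and bounded satisfies (22). The constants depend only on $V$ and $\kappa$, and $\varepsilon\to0$ as $U,n\to0$.*

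*Proof.* We begin in physical units. Fix a unit vector $\mathbf e$ and take the trace against $\Pi_-(\mathbf e)=\Pi_+(-\mathbf e)$. For both signs of $p$,

$$\Delta(p)=U\int\frac{d^3k'}{(2\pi)^3}\,V(p\mathbf e-\mathbf k')\,\mathrm{tr}\big[\Pi_-(\mathbf e)\hat A(\mathbf k')\big].$$

The trace is nonnegative, so $|\Delta'|+|\Delta''|\lesssim\Delta$.

As $n\to0$, the positive part of $\tilde\mu$ tends to zero, because $v^2\ge1/2$ where $\epsilon<0$. If $\tilde\mu<0$, taking the supremum in the gap equation and using Cauchy–Schwarz gives

$$1\lesssim U\|V\|_2\Big(\int p^2/\epsilon^2\Big)^{1/2}.$$

Hence $\tilde\mu\to0$ as $U,n\to0$. The number equation then forces $\Delta(\kappa)\to0$, since $\Delta(p)\asymp\Delta(\kappa)$ near $\kappa$.

In the gap equation, the region $k'\le2\kappa$ contributes $O(\Delta(\kappa))$, because $V(\kappa\mathbf e-\mathbf k')\gtrsim\sup V$ there. The rest contributes $O(U\sup\Delta)$ by Cauchy–Schwarz. Thus $\sup\Delta\lesssim\Delta(\kappa)$ for small $U$.

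Now set $r^4=\tilde\mu^2+\Delta(\kappa)^2$ and $h=\Delta(p)/\Delta(\kappa)$. In units of $r$ we have $\kappa\to\infty$ and

$$h\lesssim1,\qquad|(\ln h)'|\lesssim\kappa^{-1},\qquad|(\ln h)''|\lesssim\kappa^{-2}.$$

These bounds give $F\lesssim F_0$ and the expansion used to prove (11).

The function $s=-ph'/h$ satisfies $|s|\lesssim|p|/\kappa$, and $|s'|\lesssim1/\kappa$ for $|x|\le\kappa/2$. In particular $\int(1+s^2)A^2\lesssim\gamma$. The proof of (13) therefore gives $\Gamma=(\Lambda^2+O(1))\gamma$.

With these estimates and $\kappa\to\infty$, the calculation in Theorem 2 applies unchanged, and $\varepsilon\asymp\Lambda^{-2}\to0$. $\square$

### 5.4 Critical temperature

We return to separable interactions. In the pairing approximation [9,12,14], the unknowns at the transition are $T$, the chemical potential $\tilde\mu_T$ and the pseudogap $\delta\,h(p)$. Put

$$\epsilon_T=x^2-\tilde\mu_T,\qquad E_T=\sqrt{\epsilon_T^2+\delta^2h^2},\qquad\varphi(E)=\frac{\tanh(E/2T)}E.$$

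Subtracting (2) at the same coupling and density, the gap and number equations become

$$\int p^2h^2\Big[\varphi(E_T)-\frac1E\Big]=0,\qquad\int p^2\Big[\frac{1-\epsilon_T\varphi(E_T)}2-v^2\Big]=0. \tag{23}$$

Let $G^0=(i\omega_n-\epsilon_T)^{-1}$ and $G=-(i\omega_n+\epsilon_T)/(\omega_n^2+E_T^2)$, with fermionic Matsubara frequencies $\omega_n$. The static pair susceptibility of [12] is

$$\chi(\mathbf Q)=\frac T2\sum_{n,\alpha}\int\frac{d^3k}{(2\pi)^3}\,G_\alpha(\mathbf k)\,\overline{G^0_\alpha}(\mathbf k-\mathbf Q)\,h^2(|\mathbf k-\mathbf Q/2|),$$

where $\alpha$ is the helicity. The pair mass is $m_b=Z/2C_b$, with

$$C_b=-\frac16\nabla^2\chi(0),\qquad Z=\frac1{8\pi^2\delta^2}\int p^2\epsilon_T\,[\varphi(\epsilon_T)-\varphi(E_T)].$$

Here $Z\delta^2$ is the density of pairs, as in Eq. (2.43) of [9]. The pseudogap equation is

$$\delta^2=\frac{\zeta(3/2)}{|Z|}\Big(\frac{T|m_b|}{2\pi}\Big)^{3/2}=\zeta(3/2)\,|Z|^{1/2}\Big(\frac T{4\pi C_b}\Big)^{3/2}. \tag{24}$$

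The absolute values extend the usual equation to hole-like pairs, for which $Z<0$.

Define

$$X(u)=\int\frac{\tanh[(y^2-u)/2]}{y^2-u}\,dy,\qquad Y(u)=\int\frac{dy}{e^{y^2-u}+1}.$$

**Lemma 3.** *The product $XY$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$.*

*Proof.* Both factors vanish as $u\to-\infty$. For large $u$ we have $X\gtrsim u^{-1/2}\ln u$ and $Y\ge\sqrt u$. Also $Y'>0$ everywhere and $X'>0$ for $u\le0$. It remains to prove monotonicity for $u>0$.

Put $t=y^2-u$ and $j(t)=\frac14\mathrm{sech}^2(t/2)$. Integration by parts in $y$ gives

$$X+2uX'=4Y',\qquad Y-2uY'=2I,\qquad I\equiv\int t\,j(t)\,dy.$$

Hence $2u(XY)'=4YY'-2XI$, which is positive if $I\le0$.

Suppose instead that $I>0$. Direct differentiation gives $X'=\int\varrho(|t|)\,t\,j(t)\,dy$, where $\varrho(t)=2(\sinh t-t)/t^3$ is positive and increasing. Change variables to $t$ and fold both $I$ and $X'$ onto $t>0$. The weight becomes

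$$(u+t)^{-1/2}-\mathbf 1_{t<u}\,(u-t)^{-1/2},$$

which is negative for $t<u$ and positive for $t>u$. Therefore $X'\ge\varrho(u)I>0$, and again $(XY)'>0$. $\square$

With $a=H^{-1}(\eta)$, we can now define

$$\mathcal T(\eta)=\frac4{Y(u)^2},\qquad\text{where}\quad X(u)Y(u)=4\mathbf KD. \tag{25}$$

**Theorem 4.** *Let $\lambda\to\infty$ while the ground-state parameter $\eta$ tends to $\eta_*\in(0,\infty)$. Allow any admissible form factors with $w(1/\ell)\ge1/2$; this includes every fixed $k_0$. For large $\lambda$, Eqs. (23) and (24) have a solution with*

$$T_c/\tilde\mu_{NI}\to\mathcal T(\eta_*),\qquad\delta/d=O(\lambda^{-3}).$$

*The result also holds if $\chi$ includes the helicity-overlap factors of [9].*

*Proof.* Constants may now depend on $\eta_*$. By the proof of Theorem 2, $a\to H^{-1}(\eta_*)$, $q\to D$ and $\Lambda\asymp\lambda^3$. We evaluate $\mathbf K$ and $D$ at the limiting $a$.

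By Lemma 3, the map

$$\Psi(T,\tilde\mu_T)=\big(T^{-1/2}X(\tilde\mu_T/T),\ T^{1/2}Y(\tilde\mu_T/T)\big)$$

is a homeomorphism from $(0,\infty)\times\mathbb R$ onto $(0,\infty)^2$. Let $(T,\tilde\mu_T)$ range over a small closed rectangle centered at $\Psi^{-1}(2\mathbf K,2D)$, and let $0\le\delta\le\Lambda^{-1/2}$.

*Gap and number equations.* After division by $\Lambda^2$, both integrands in (23) are $O((1+x^2)^{-1})$. To see this, use $h\le2$ and (7) for $|p|\ge\Lambda/2$. For $|p|<\Lambda/2$, use $p^2h^2\le\Lambda^2$ and $\epsilon,\epsilon_T\asymp x^2$.

Also $p/\Lambda\to1$ and $h\to1$ locally uniformly in $x$. Thus (23) takes the form

$$\Psi(T,\tilde\mu_T)=(2\mathbf K,2D)+\mathcal R,$$

where $\mathcal R$ is continuous and tends to zero uniformly on the box.

*Pseudogap equation.* Since $|\partial\varphi/\partial(E^2)|\lesssim(1+E)^{-3}$, the coefficient $Z$ is continuous down to $\delta=0$. By (7), $|Z|\lesssim\Lambda^2$.

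To estimate $C_b$, we use

$$|G|\le|G^0|,\qquad|\partial_p^jG^0|\lesssim\frac{|G^0|}{(1+|x|)^j}\quad(j=1,2),\qquad T\sum_n|G^0|^2\lesssim\frac1{1+x^2}.$$

By dominated convergence and one integration by parts, the term containing $\partial_p^2\overline{G^0}$ contributes

$$\frac{\Lambda^2}{24\pi^2}\Big[T\sum_n\int|\partial_xG^0|^2\,dx+o(1)\Big].$$

The other terms contain $p^{-1}\partial_p\overline{G^0}$ or derivatives of $h^2$. The overlap factors, if present, add $-[\overline{G^0}(p)-\overline{G^0}(-p)]/p^2$ to the Laplacian of $\overline{G^0}$. By (1) and the evenness of $h$, all these terms are bounded by a constant times

$$\int\frac{h^2}{1+x^2}\Big(1+\frac{|p|}{1+|x|}\Big)\lesssim\Lambda\int\frac{h^2}{1+x^2}\lesssim\Lambda.$$

For the last step, note that $\ell\asymp1$, so $\Lambda w(\Lambda)\ge w(1/\ell)/\ell\gtrsim1$. This gives $h\lesssim\Lambda/(1+|p|)$ for $|p|<\Lambda/2$.

Hence $C_b\asymp\Lambda^2$, and the right side of (24) is $O(\Lambda^{-2})$ throughout the box.

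*Fixed point.* Send $(T,\tilde\mu_T)$ to $\Psi^{-1}\big((2\mathbf K,2D)+\mathcal R\big)$, and send $\delta$ to the square root of the right side of (24). For large $\lambda$ this continuous map takes the box into itself. Brouwer's theorem gives a solution, with $\delta=O(\Lambda^{-1})$ and $T\to4D^2/Y(u)^2$. Since $\tilde\mu_{NI}\to D^2$ and $d\asymp1$, the theorem follows. $\square$

## 6 Conclusions

The additional length anticipated in [12] is one third of the area-to-volume ratio of the free Fermi sea. The pair size in these units locates the BCS and BEC regimes for every SOC strength and every admissible interaction range. It also fixes the BCS-side condensate fraction up to the sharp factor $3/\sqrt8$.

Far above the topological transition, $N_c$, $\tilde\mu/\tilde\mu_{NI}$ and $T_c/\tilde\mu_{NI}$ follow the parameter-free curves (20) and (25). The occupied states then form a thin spherical shell. The gap is nearly constant across this shell, and its first-order variation cancels between the inner and outer sides. This is why the interaction range drops out.

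We have not evaluated the absolute constants in the error bounds, and Theorem 4 does not assert that its solution is unique. Fluctuations beyond the pairing approximation and anisotropic SOC are not treated here.
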